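\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cnd}{Condition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\operatorname{P}}
\allowdisplaybreaks

\begin{document}

\title[Atomic deconvolution with general errors]{Deconvolution for an atomic distribution: optimal rates for general errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that we observe $n$ independent copies of $X=Y+Z,$ where the error $Z$ has a known law, and the law of $Y$ consists of an atom of unknown mass $p$ at zero and a density of Sobolev smoothness $\alpha>0.$ We study the minimax mean square error for $p.$ Gugushvili, van Es and Spreij found its order for normal errors and for ordinary smooth errors of order $\beta>1.$ We treat the whole range $\beta>0.$ Under classical regularity conditions the rate changes at $\beta=1$ and equals $n^{-(2\alpha+1)/(2\alpha+1+\beta)}$ for $\beta<1.$ For every bounded, compactly supported error density, whatever the zeros and the decay of its characteristic function $\phi_Z,$ the risk is of the order of the reciprocal of $\int\min\{(1+t^2)^\alpha,n|\phi_Z(t)|^2\}dt.$ We also find the exact worst-case rate when nothing but a polynomial lower bound on $|\phi_Z|$ is assumed, and the rate for supersmooth errors with some finite moment. Examples show that no formula in terms of $|\phi_Z|$ can cover all error laws.
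\end{abstract}

\maketitle

\section{Introduction}

We observe a sample $X_1,\ldots,X_n$ from the law of $X=Y+Z,$ with $Y$ and $Z$ independent. The law of the error $Z$ is known, and its density, if there is one, is denoted by $k.$ The hidden variable $Y$ equals zero with probability $p$ and is otherwise drawn from a density $f.$ Recovering $p$ and $f$ is called deconvolution for an atomic distribution, see \citet{ejs} and \citet{lee}. In applications $p$ is the fraction of silent mutations \citep{lee}, of cells that do not respond to a reagent \citep{costa}, or of true null hypotheses \citep{cai}. We ask how accurately it can be estimated.

Write $\phi_g(t)=\int e^{itx}g(x)dx,$ let $\phi_Z$ be the characteristic function of $Z,$ and let $\phi_{emp}$ be the empirical characteristic function of the sample. For $\alpha,K>0$ let $\Sigma(\alpha,K)$ consist of the probability densities $f$ with $\int|\phi_f(t)|^2(1+|t|^{2\alpha})dt\leq K.$ The minimax risk is
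\begin{equation*}
R_n=\inf_{\widetilde p_n}\ \sup_{f\in\Sigma(\alpha,K),\,p\in[0,1)}\ex[(\widetilde p_n-p)^2].
\end{equation*}

Our starting point is \citet{ges}, henceforth GES. Suppose that $\phi_Z$ is integrable, has no zeros and is at least of order $|t|^{-\beta}$ at infinity, which forces $\beta>1.$ Their Theorem~1 then gives
\begin{equation}\label{old}
R_n\lesssim n^{-(2\alpha+1)/(2\alpha+2\beta)}.
\end{equation}
Their Theorem~5 gives a lower bound of this order for $\beta>1/2,$ provided $\phi_Z$ and $\phi_Z'$ are $O((1+|t|)^{-\beta}).$ For supersmooth errors they have a logarithmic upper bound, which they match in the normal case. The upper bounds leave out errors as simple as uniform, exponential or $\chi^2_1$ ones.

As far as we know, these gaps have stayed open. \citet{costa} attain \eqref{old} up to a logarithm without knowing $\alpha,$ again for $\beta>1.$ \citet{lee2} propose sieve estimators, and \citet{myn} give upper bounds for the jumps of a general distribution function when $\phi_Z$ has no zeros. The bounds of \citet{pensky} for linear functionals of a deconvolution density assume a bounded $k$ and a prescribed decay of $\phi_Z.$ Zeros of $\phi_Z$ and singularities of $k$ have been studied for estimation of a density, see \citet{bg} and \citet{ms}. Finally, the risk for a linear functional in a convex model is governed by a Hellinger modulus of continuity \citep{dl,pw}. This suggests that linear estimators and two-point lower bounds should suffice here, but it leaves the modulus to be computed.

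We now construct our estimator. Since $\phi_X/\phi_Z=p+(1-p)\phi_f,$ a weighted average of $\phi_{emp}/\phi_Z$ over high frequencies estimates $p.$ GES take the weights from a fixed kernel, whereas we let them depend on the error law. Put $\Lambda(t)=(1+t^2)^\alpha,$ choose $S,M>0$ such that
\begin{equation}\label{conc}
\sup_x\pr(x\leq Z\leq x+1/S)\leq M/S,
\end{equation}
and define
\begin{equation}\label{est}
p_n=\frac{\int_{-S}^S w(t)\overline{\phi_Z(t)}\phi_{emp}(t)dt}{\int_{-S}^S w(t)|\phi_Z(t)|^2dt},
\qquad w=\left(\frac{|\phi_Z|^2}{\Lambda}+\frac Mn\right)^{-1}.
\end{equation}
This is real-valued and is defined for every error law. Such weights are familiar from linear minimax estimation \citep{ih} and ridge deconvolution \citep{hm}. The number $M$ measures how high the error law peaks at resolution $1/S.$ When $k$ is unbounded, $M$ has to grow with $S,$ and this changes the rate.

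Section~\ref{results} states the results and discusses their limits. They are proved in Section~\ref{proofs} with the help of four lemmas, which are collected in the Appendix.

\section{Results}\label{results}

Throughout, $\alpha>0$ and $K>0$ are arbitrary. The relations $\lesssim,\gtrsim,\asymp$ hold for all large $n,$ with constants that may depend on $\alpha,$ $K$ and the error law. In Theorem~\ref{onesided} they depend on the class of error laws instead. Set
\begin{equation*}
N(S)=\int_{-S}^S|\phi_Z(t)|dt,\qquad I_n=\int_{-\infty}^\infty\min\{\Lambda(t),n|\phi_Z(t)|^2\}dt.
\end{equation*}
The first theorem makes no assumption on $Z.$

\begin{thm}\label{upper}
There is $C=C(\alpha,K)$ such that for every error law, every $n$ and all $S,M$ satisfying \eqref{conc},
\begin{equation*}
\sup_{f\in\Sigma(\alpha,K),\,p\in[0,1)}\ex[(p_n-p)^2]\leq C\left(\int_{-S}^S\min\left\{\Lambda(t),\frac{n|\phi_Z(t)|^2}{M}\right\}dt\right)^{-1}.
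\end{equation*}
One can always take $M=2N(S),$ and one can take $M=\|k\|_\infty$ if $k$ is bounded.
\end{thm}

For bounded densities this yields a single formula for the minimax risk.

\begin{thm}\label{bounded}
Let $Z$ have a bounded density, and let $L_n\geq1$ satisfy $\pr(|Z|>L_n)\leq1/(2n).$ Then
\begin{equation*}
\frac1{L_nI_n}\lesssim R_n\lesssim\frac1{I_n}.
\end{equation*}
In particular, $R_n\asymp1/I_n$ if $k$ has compact support, and $R_n=n^{o(1)}/I_n$ if all moments of $Z$ are finite. The relation $R_n\asymp1/I_n$ also holds if, for large $|t|,$ the function $\phi_Z$ is continuously differentiable and $|\phi_Z'|\leq C|\phi_Z|.$
\end{thm}

The main statement imposes no condition on the zeros or the decay of $\phi_Z.$ For instance, if $Z$ is a sum of $\beta\geq1$ independent uniform variables on $[-1,1],$ then $R_n\asymp n^{-(2\alpha+1)/(2\alpha+2\beta)},$ so that the zeros cost nothing.

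\begin{rem}\label{tails}
The factor $L_n$ cannot be replaced by a constant in general. Let $b$ be an even Schwartz probability density such that $\phi_b$ is positive on $(-1/2,1/2)$ and zero elsewhere. For $\phi_b$ one can take the self-convolution of a smooth bump. With $\xi_j=2^{j^2},$ the density
\begin{equation*}
k(x)=\sum_{j\geq1}2^{-j}j^{-1}b(x/j)(1+\cos\xi_jx)
\end{equation*}
is bounded and has all moments, and $\phi_Z(t)=\sum_j2^{-j-1}\phi_b(j(t-\xi_j))$ for $t>1/2.$ For $n=\lceil4^j\xi_j^{2\alpha}/j\rceil$ we get
\begin{equation*}
I_n\lesssim1+\sum_{i<j}\xi_i^{2\alpha}+n\sum_{i\geq j}4^{-i}/i\lesssim\xi_j^{2\alpha}/j^2.
\end{equation*}
The real part of the average of $\phi_{emp}/\phi_Z$ over $|t-\xi_j|\leq1/(4j)$ has squared bias $O(j\xi_j^{-2\alpha})$ and variance $O(4^j/n).$ Hence $R_nI_n\lesssim1/j$ along this subsequence. \qed
\end{rem}

We turn to ordinary smooth errors. The first condition below combines the conditions of GES, without integrability and without any restriction at low frequencies. The second is of the kind used by \citet{fan}, but involves only one derivative.

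\begin{cnd}\label{os}
There are $\beta,d_0,d_1>0$ and $t_0\geq1$ such that for $|t|\geq t_0$ the function $\phi_Z$ is continuously differentiable and
\begin{equation*}
d_0|t|^{-\beta}\leq|\phi_Z(t)|\leq d_1|t|^{-\beta},\qquad|\phi_Z'(t)|\leq d_1|t|^{-\beta}.
\end{equation*}
\end{cnd}

\begin{cnd}\label{fanc}
Condition~\ref{os} holds, and $|\phi_Z'(t)|\leq d_1|t|^{-\beta-1}$ for $|t|\geq t_0.$
\end{cnd}

Call $k$ piecewise monotone if finitely many points cut the line into open intervals on each of which $k$ is monotone.

\begin{thm}\label{range}
Let Condition~\ref{os} hold.

(i) If $\beta>1,$ then $R_n\asymp n^{-(2\alpha+1)/(2\alpha+2\beta)}.$

(ii) If $\beta=1$ and Condition~\ref{fanc} holds, then $R_n\asymp h_n^{2\alpha+1},$ where $h_n\in(0,1]$ is any solution of
\begin{equation*}
nh^{2\alpha+2}=1+\pr(|Z|\leq h)/h.
\end{equation*}

(iii) If $\beta<1,$ then $R_n\lesssim n^{-(2\alpha+1)/(2\alpha+1+\beta)}.$ If moreover Condition~\ref{fanc} holds, or $Z$ has a piecewise monotone density, then
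\begin{equation*}
R_n\asymp n^{-(2\alpha+1)/(2\alpha+1+\beta)}.
\end{equation*}
\end{thm}

Part (i) is essentially the result of GES. The perturbation in their lower bound is uniformly small only for $\alpha>1/2,$ while our construction works for every $\alpha>0.$ Part (iii) shows that \eqref{old} does not extend to $\beta<1.$ The theorem covers gamma errors of every shape $\beta.$ For example, $\chi_1^2$ errors give the rate $n^{-(2\alpha+1)/(2\alpha+3/2)},$ where \eqref{old} would suggest $1/n.$

\begin{rem}\label{modulus}
The rate is not a function of $|\phi_Z|.$ A standard exponential variable and a product of two independent standard normal variables both satisfy Condition~\ref{fanc}, with $|\phi_Z(t)|=(1+t^2)^{-1/2}.$ The first has a bounded density. The second has density $K_0(|x|)/\pi,$ with $K_0$ the modified Bessel function, and this is of order $\log(1/|x|)$ at zero. By part (ii) the two rates are
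\begin{equation*}
n^{-(2\alpha+1)/(2\alpha+2)}\qquad\text{and}\qquad(n/\log n)^{-(2\alpha+1)/(2\alpha+2)}.
\end{equation*}

Nor can the extra assumption in (iii) be dropped. Let $1/2<\beta<1.$ The Rudin--Shapiro signs $\varepsilon_j$ satisfy $\sup_x|\sum_{j\leq J}\varepsilon_je^{ijx}|\leq5\sqrt J$ for all $J$ \citep{rudin}. Summation by parts shows that $\sum_j\varepsilon_jj^{-\beta}e^{ijx}$ converges uniformly. With $b$ from Remark~\ref{tails} and a small $\epsilon>0,$
\begin{equation*}
k(x)=b(x)\Big\{1+\epsilon\sum_{j\geq1}\varepsilon_jj^{-\beta}\big(\cos jx+\sin(j+\tfrac12)x\big)\Big\}
\end{equation*}
is therefore a bounded density. For $t\geq1$ we have
\begin{equation*}
\phi_Z(t)=\frac\epsilon2\sum_{j\geq1}\varepsilon_jj^{-\beta}\{\phi_b(t-j)+i\phi_b(t-j-\tfrac12)\},
\end{equation*}
so Condition~\ref{os} holds. Yet Theorem~\ref{bounded} gives the faster rate $n^{-(2\alpha+1)/(2\alpha+2\beta)}.$ \qed
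\end{rem}

Next we keep only the lower bound on $|\phi_Z|$ from the hypotheses of \eqref{old}. For $\beta>0$ and $0<d\leq1/2,$ let $\mathcal Z(\beta,d)$ be the class of all error laws with $|\phi_Z(t)|\geq d(1+t^2)^{-\beta/2}$ for every $t.$

\begin{thm}\label{onesided}
Let
\begin{equation*}
T_n=\begin{cases}
n^{1/(2\alpha+2\beta+1)},&\beta>1/2,\\
(n\log n)^{1/(2\alpha+2)},&\beta=1/2,\\
n^{1/(2\alpha+1/(1-\beta))},&\beta<1/2.
\end{cases}
\end{equation*}
Then $\sup_{\mathcal Z(\beta,d)}R_n\asymp T_n^{-(2\alpha+1)}.$ Moreover, the class contains a single absolutely continuous law for which $R_n\gtrsim T_n^{-(2\alpha+1)}/\log n$ along a subsequence.
\end{thm}

Thus \eqref{old} is false without the integrability assumption, even for $\beta>1.$ By Theorem~\ref{bounded}, that assumption can be weakened to boundedness of $k.$

The last theorem extends the lower bound of GES for normal errors to general supersmooth errors, such as symmetric stable, Student and logistic ones.

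\begin{thm}\label{super}
Suppose that $\ex|Z|^s<\infty$ for some $s>0,$ and that $e^{-c_0|t|^\beta}\leq|\phi_Z(t)|\leq e^{-c_1|t|^\beta}$ for large $|t|,$ where $c_0,c_1,\beta>0.$ Then $R_n\asymp(\log n)^{-(2\alpha+1)/\beta}.$
\end{thm}

\begin{rem}
For estimation of $f,$ in contrast, the upper bound in Theorem~2(i) of GES remains true on all of $\mathcal Z(\beta,d),$ for every $\beta>0.$ Let $p\leq p^*<1$ and suppose that $T=(n(1-p^*)^2)^{1/(2\alpha+2\beta+1)}\geq1.$ Let $\check p$ be the real part of the average of $\phi_{emp}/\phi_Z$ over $[T,2T],$ and let $\check g$ have Fourier transform $(\phi_{emp}/\phi_Z-\check p)1_{[-T,T]}.$ Put $D=(1-p)^2T^{-2\alpha}+T^{2\beta+1}/n.$ Since $\ex|\phi_{emp}-\phi_X|^2\leq1/n,$ the inequality of Jensen and Parseval's identity give
\begin{equation*}
\ex(\check p-p)^2\lesssim D/T,\qquad\ex\|\check g-(1-p)f\|_2^2\lesssim D.
\end{equation*}
Let $\check f$ be the projection of $\check g/(1-\check p)$ on the ball of radius $\sqrt K$ in $L^2,$ with $\check f=0$ if $\check p=1.$ The ball contains $f,$ so $|1-\check p|\,\|\check f-f\|_2\leq\|\check g-(1-\check p)f\|_2,$ and hence
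\begin{equation*}
(1-p)\|\check f-f\|_2\leq\|\check g-(1-p)f\|_2+3\sqrt K|\check p-p|.
\end{equation*}
Therefore $\ex\|\check f-f\|_2^2\lesssim(n(1-p^*)^2)^{-2\alpha/(2\alpha+2\beta+1)},$ with a constant free of $p^*.$ \qed
\end{rem}

\begin{rem}
One would like a closed formula for $R_n$ that holds for every error law. We do not have one, and by Remark~\ref{modulus} it could not be expressed through $|\phi_Z|$ alone. For bounded densities with unbounded support our general bounds differ by the factor $L_n.$ For unbounded densities outside Theorem~\ref{range}, such as the arcsine density, we give only the upper bound of Theorem~\ref{upper}. Our estimators of $p$ use the value of $\alpha,$ and we do not consider adaptation. \qed
\end{rem}

\section{Proofs}\label{proofs}

We first fix some notation. Let $m_L(x)=L/(\pi(L^2+x^2))$ be the Cauchy density with scale $L>0.$ Let $\gamma_s$ be the density with characteristic function $(1+t^2)^{-s/2},$ i.e.\ that of the difference of two independent gamma variables with shape $s/2.$ For a real function $g,$ the Cauchy--Schwarz inequality and Parseval's identity give
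\begin{equation}\label{weight}
\|g\|_1^2\leq\int\frac{g^2}{m_L}=\frac12\int\left(L|\phi_g|^2+L^{-1}|\phi_g'|^2\right).
\end{equation}
For $L\geq1$ the middle term also bounds $\|g\|_2^2.$ Next let $\phi_g$ vanish outside $[-S,S]$ and let $\Delta_j=[jh,(j+1)h].$ Summing $\sup_{\Delta_j}g^2\leq h^{-1}\int_{\Delta_j}g^2+2\int_{\Delta_j}|gg'|$ and using $\|g'\|_2\leq S\|g\|_2,$ we get
\begin{equation}\label{sample}
\sum_j\sup_{\Delta_j}g^2\leq(h^{-1}+2S)\|g\|_2^2.
\end{equation}

If $\psi=\gamma_\alpha*v$ with a real $v\in L^1\cap L^2,$ we write $\|\psi\|_*=\|v\|_1+\|v\|_2.$ Then $\phi_v=\Lambda^{1/2}\phi_\psi$ and $\|\psi\|_1\leq\|\psi\|_*.$ All our lower bounds come from Lemma~\ref{twopoint}. It states that for every such $\psi,$ every $L\geq1$ and every decomposition $k-\psi*k=r_1+r_2,$
\begin{equation}\label{master}
\frac1{R_n}\leq C(\alpha,K)\left\{1+\|\psi\|_*^2+n\int\frac{r_1^2}{k+m_L*k}+n^2\|r_2\|_1^2\right\}.
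\end{equation}
Unless stated otherwise we take $L=1$ and $r_2=0.$ Since $m_L(x-y)\geq m_L(x)/3$ for $|y|\leq L,$
\begin{equation}\label{mask}
m_L*k\geq m_L/6\quad\text{if }\pr(|Z|\leq L)\geq1/2.
\end{equation}
In particular $m_1*k\gtrsim m_1.$ Finally, fix a smooth even function $\chi$ with values in $[0,1],$ equal to one on $[-1,1]$ and to zero outside $[-2,2].$ Let $\psi_T$ have Fourier transform $\chi(t/T).$ By \eqref{weight}, $\|\psi_T\|_*^2\lesssim T^{2\alpha+1}$ for $T\geq1.$

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $D$ be the denominator in \eqref{est}. All integrals in $t$ are over $[-S,S].$ The bias equals $(1-p)D^{-1}\int w|\phi_Z|^2\phi_f.$ By the Cauchy--Schwarz inequality its square is at most $CD^{-2}\int w^2|\phi_Z|^4/\Lambda.$

Write $p_n=(nD)^{-1}\sum_jU(X_j),$ where $U(x)=\int w(t)\overline{\phi_Z(t)}e^{itx}dt.$ Conditioning on $Y$ shows that \eqref{conc} also holds for $X.$ Hence \eqref{sample} with $h=1/S$ gives
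\begin{equation*}
\ex[U(X)^2]\leq3M\|U\|_2^2=6\pi M\int w^2|\phi_Z|^2.
\end{equation*}
The risk is thus at most
\begin{equation*}
\frac C{D^2}\int w^2|\phi_Z|^2\left(\frac{|\phi_Z|^2}{\Lambda}+\frac Mn\right)=\frac CD,
\end{equation*}
and $w|\phi_Z|^2\geq\frac12\min\{\Lambda,n|\phi_Z|^2/M\}.$

The choice $M=\|k\|_\infty$ clearly satisfies \eqref{conc}. For $M=2N(S)$ this is Esseen's concentration inequality: the Fej\'er kernel $S^{-1}\int(1-|t|/S)e^{ity}dt$ is nonnegative and exceeds $1/2$ for $|y|\leq1/S,$ and its expectation at $y=Z-x$ is at most $N(S)/S.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
Note that $0<I_1\leq I_n<\infty,$ because $k\in L^2.$ The upper bound follows from Theorem~\ref{upper} with $M=\max(1,\|k\|_\infty)$ and $S$ sufficiently large.

For the lower bound put $L=L_n,$ $k_1=k1_{[-L,L]}$ and $k_2=k-k_1.$ The function $F(z)=\phi_{k_1}(z/L)$ satisfies the assumptions of Lemma~\ref{level}. Let $F^*$ be as in that lemma and let $\rho_j$ be as in Lemma~\ref{fourier}. Cauchy's estimate for the derivative gives $\rho_j\leq2F^*(x)$ whenever $|x-j|\leq1/2.$ We apply Lemma~\ref{level} with $a=L,$ so that $W(x)=L^{2\alpha}\Lambda(x/L),$ and obtain
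\begin{align*}
\sum_j\min\{\Lambda(j/L),n\rho_j^2\}&\lesssim\int\min\{\Lambda(x/L),nF^*(x)^2\}dx\\
&\lesssim L\int\min\{\Lambda,n|\phi_{k_1}|^2\}\leq2LI_n+4\pi Ln\|k_2\|_2^2.
\end{align*}
Since $n\|k_2\|_2^2\leq\|k\|_\infty,$ Lemma~\ref{fourier} yields $1/R_n\lesssim L_nI_n.$ If all moments are finite, Markov's inequality allows $L_n=n^{o(1)}.$

For the last assertion apply Lemma~\ref{fourier} with $k_1=k$ and a fixed $L.$ For large $|j|,$ Gronwall's inequality gives $\rho_j\lesssim|\phi_Z(t)|$ whenever $|Lt-j|\leq1.$ The finitely many other terms are bounded, so the sum in that lemma is $O(I_n).$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
(i) The function $\phi_Z$ is integrable, so $k$ is bounded. Also $|\phi_Z'|\lesssim|\phi_Z|$ at infinity and $I_n\asymp n^{(2\alpha+1)/(2\alpha+2\beta)}.$ Apply Theorem~\ref{bounded}.

(ii) Here $\phi_Z\in L^2,$ so $Z$ has a density $k\in L^2.$ For $n\geq2$ a solution $h=h_n$ exists by continuity, and $h_n\to0$ because $nh_n^{2\alpha+3}\leq2.$ Put
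\begin{equation*}
\mu=1+\pr(|Z|\leq h)/h=nh^{2\alpha+2},\qquad u=\psi_{1/h}*k,\qquad r=k-u.
\end{equation*}
The transform $\phi_r$ vanishes for $|t|\leq1/h,$ and $|\phi_r(t)|\lesssim|t|^{-1},$ $|\phi_r'(t)|\lesssim t^{-2}.$ By Parseval's identity and the Hausdorff--Young inequality,
\begin{equation}\label{rnorms}
\|r\|_2^2\lesssim h,\qquad\|xr\|_2^2\lesssim h^3,\qquad\|r\|_3^3\lesssim h.
\end{equation}
Furthermore, $|u(x)-u(0)|\lesssim\int_0^{2/h}\min\{1/t,|x|\}dt\lesssim\log(2+|x|/h).$ Integrating $k=u+r$ over $[-h,h]$ and using the first bound in \eqref{rnorms}, we find $\mu=2u(0)+O(1).$ Therefore
\begin{equation}\label{flat}
|u(x)-\mu/2|\lesssim\log(2+|x|/h).
\end{equation}

For the upper bound take a smooth even $\omega$ with integral one, supported on $1\leq|t|\leq2.$ We use the estimator $n^{-1}\sum_jU(X_j)$ with $U(x)=h\int e^{itx}\omega(ht)/\phi_Z(t)dt,$ which is of the type considered by GES. Its squared bias is $O(h^{2\alpha+1})$ by the Cauchy--Schwarz inequality. Condition~\ref{fanc} gives
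\begin{equation*}
\|U\|_\infty\lesssim1/h,\qquad\|U\|_2^2\lesssim1/h,\qquad\|xU\|_2^2\lesssim h.
\end{equation*}
The density of $X$ is at most $k+\|f\|_2\|k\|_2,$ which by \eqref{flat} is $O(\mu+x^2/h^2+|r(x)|).$ Thus
\begin{equation*}
\ex[U(X)^2]\lesssim\mu\|U\|_2^2+h^{-2}\|xU\|_2^2+\|U\|_\infty\|U\|_2\|r\|_2\lesssim\mu/h,
\end{equation*}
and the risk is $O(h^{2\alpha+1}+\mu/(nh))=O(h^{2\alpha+1}).$

For the lower bound we use \eqref{master} with $\psi=\psi_{1/h}.$ It suffices to show that $J=\int r^2/(k+m_1)\lesssim h/\mu.$ If $\mu$ is below a fixed constant, this follows from \eqref{rnorms}. If $\mu$ exceeds a sufficiently large constant, then \eqref{flat} gives $u\geq\mu/3$ on $|x|\leq h\mu.$ Note that $h\mu\leq2.$ We split $J$ into three parts. Where $|x|\leq h\mu$ and $|r|\leq\mu/6,$ we have $k\geq\mu/6,$ and the contribution is $O(\|r\|_2^2/\mu).$ Where $|x|\leq h\mu$ and $|r|>\mu/6,$ we have $m_1\gtrsim1,$ and the contribution is $O(\|r\|_3^3/\mu).$ Where $|x|>h\mu,$ we have $1/m_1\lesssim x^2/(h\mu)^2,$ and the contribution is $O(\|xr\|_2^2/(h\mu)^2).$ By \eqref{rnorms} all three are $O(h/\mu).$

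(iii) Apply Theorem~\ref{upper} with $S=n^{1/(2\alpha+1+\beta)}$ and $M=2N(S)\lesssim S^{1-\beta}.$ The frequencies $S/2\leq t\leq S$ contribute at least a multiple of $\min\{S^{2\alpha+1},nS^{-\beta}\}=S^{2\alpha+1}$ to the integral. This proves the upper bound.

For the lower bound we approximate $k$ from below, so that the approximation error vanishes wherever $k$ does. Let $h=1/S$ and $\underline k(x)=\inf_{|y|<h}k(x+y).$ By Lemma~\ref{envelope}, $\|k-\underline k\|_1\lesssim h^\beta.$ Take a smooth probability density $\zeta$ supported in $(-1,1)$ and let $u=\underline k*h^{-1}\zeta(\cdot/h).$ Then
\begin{equation*}
0\leq u\leq k,\qquad\|k-u\|_1=\|k-\underline k\|_1\lesssim h^\beta.
\end{equation*}
Put $\chi_0=\chi(\cdot/t_0)$ and define $\psi$ by $\phi_\psi=\chi_0+(1-\chi_0)\phi_u/\phi_Z,$ where the second term is zero on $[-t_0,t_0].$ Since $\phi_u(t)=\phi_\zeta(ht)(\phi_Z(t)-\phi_{k-\underline k}(t)),$ we have $\Lambda^{1/2}\phi_\psi=a_1-a_2\phi_{k-\underline k}$ with
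\begin{equation*}
a_1=\Lambda^{1/2}\{\chi_0+(1-\chi_0)\phi_\zeta(h\cdot)\},\qquad a_2=\Lambda^{1/2}(1-\chi_0)\phi_\zeta(h\cdot)/\phi_Z.
\end{equation*}
The function $\phi_\zeta$ is of Schwartz class, while $1/\phi_Z$ and its derivative are $O(|t|^\beta)$ for $|t|\geq t_0.$ By \eqref{weight}, the inverse Fourier transforms of $a_1$ and $a_2$ have $L^1$ and $L^2$ norms of order at most $h^{-\alpha-1/2}$ and $h^{-\alpha-\beta-1/2},$ respectively. Young's inequality gives
\begin{equation*}
\|\psi\|_*\lesssim h^{-\alpha-1/2}(1+h^{-\beta}\|k-\underline k\|_1)\lesssim h^{-\alpha-1/2}.
\end{equation*}
Comparing Fourier transforms, we see that
\begin{equation*}
r=k-\psi*k=(k-u)-\psi_{t_0}*(k-u).
\end{equation*}
As $|\psi_{t_0}|\lesssim m_1$ and $0\leq k-u\leq k,$ we have $|r|\lesssim k+m_1*k.$ Hence $\int r^2/(k+m_1*k)\lesssim\|r\|_1\lesssim h^\beta.$ Now \eqref{master} gives $1/R_n\lesssim h^{-2\alpha-1}+nh^\beta=2S^{2\alpha+1}.$
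\end{proof}

\begin{proof}[Proof of Theorem~\ref{onesided}]
Put $T=T_n$ and $S=nT^{-2\alpha}.$ In the three cases $S$ equals $T^{2\beta+1},$ $T^2/\log n$ and $T^{1/(1-\beta)},$ respectively. In each case one checks that for large $n$
\begin{equation}\label{TS}
S\geq2T,\qquad n\leq T^{2\alpha+2\beta+1},\qquad n\int_T^St^{-2\beta}dt\asymp T^{2\alpha+2},
\end{equation}
and that $S^{1-\beta}\leq T$ if $\beta\leq1/2.$

We start with the upper bound. If $N(S)\leq6T,$ apply Theorem~\ref{upper} with $M=12T.$ By \eqref{TS} the integral there is at least a multiple of $(n/T)\int_T^St^{-2\beta}dt\asymp T^{2\alpha+1}.$ If $N(S)>6T,$ choose $S'<S$ with $N(S')=6T$ and apply that theorem with $S'$ and $M=12T.$ The set $B=\{t:T\leq|t|\leq S',\ |\phi_Z(t)|\geq T/S\}$ satisfies
\begin{equation*}
\int_B|\phi_Z|\geq6T-2T-2S'T/S\geq2T.
\end{equation*}
On $B$ both $\Lambda$ and $n|\phi_Z|^2/T$ are at least $T^{2\alpha}|\phi_Z|.$ So the integral is again at least a multiple of $T^{2\alpha+1}.$

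For the lower bound let $\varrho_T$ have Fourier transform $(1-|t|/T)_+^2.$ Then $\varrho_1(x)=2(x-\sin x)/(\pi x^3),$ so $\varrho_T$ is a probability density and $\varrho_T\asymp m_{1/T}.$ The density $k=(\gamma_\beta+\varrho_T)/2$ defines a law in $\mathcal Z(\beta,d).$ Since $\psi_T*\varrho_T=\varrho_T,$ we have $k-\psi_T*k=r/2,$ where $r=\gamma_\beta-\psi_T*\gamma_\beta.$ By \eqref{master} it suffices to prove that
\begin{equation}\label{claim}
n\int\frac{r^2}{\gamma_\beta+m_{1/T}}\lesssim T^{2\alpha+1}.
\end{equation}
For $\beta>1/2,$ formula \eqref{weight} gives $\int r^2/m_{1/T}\lesssim T^{-2\beta},$ and \eqref{claim} follows.

Let $\beta\leq1/2.$ From $\|\phi_r''\|_1\lesssim T^{-\beta-1}$ we get $|r(x)|\lesssim T^{-\beta-1}x^{-2}.$ So the region $|x|>1/T$ contributes $O(T^{-2\beta})$ to the integral. For $|x|\leq1/T$ we have $m_{1/T}(x)\asymp T$ and
\begin{equation*}
\gamma_\beta(x)=c\int_0^\infty\{y(y+|x|)\}^{\beta/2-1}e^{-2y-|x|}dy\asymp|x|^{\beta-1}.
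\end{equation*}
Also $\|\psi_T*\gamma_\beta\|_\infty\lesssim T^{1-\beta},$ so $|r(x)|\lesssim|x|^{\beta-1}$ in this region. Its contribution is at most a multiple of
\begin{equation*}
\int_0^{1/S}x^{\beta-1}dx+\frac1T\int_{1/S}^{1/T}x^{2\beta-2}dx=\frac{S^{-\beta}}{\beta}+\frac1T\int_T^St^{-2\beta}dt.
\end{equation*}
Now \eqref{claim} follows from \eqref{TS} and $nS^{-\beta}=T^{2\alpha}S^{1-\beta}\leq T^{2\alpha+1}.$

To obtain a single law, let $n_j$ increase so fast that the numbers $a_j=1/\log n_j$ satisfy $\sum_ja_j\leq1/2$ and $\sum_{i>j}a_i\leq1/n_j.$ Take
\begin{equation*}
k=\Big(1-\sum_ia_i\Big)\gamma_\beta+\sum_ia_i\varrho_{T_{n_i}}.
\end{equation*}
Let $n=n_j$ and $T=T_n.$ In $k-\psi_T*k$ the terms with $i\leq j$ cancel. The terms with $i>j$ form a function $r_2$ with $\|r_2\|_1\lesssim1/n.$ Since $k\gtrsim a_j(\gamma_\beta+m_{1/T}),$ the bounds \eqref{master} and \eqref{claim} give $1/R_n\lesssim T^{2\alpha+1}\log n.$
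\end{proof}

\begin{proof}[Proof of Theorem~\ref{super}]
The density $k$ is bounded. For a small $c>0$ we have $n|\phi_Z|^2\geq\sqrt n\geq\Lambda$ on $c(\log n)^{1/\beta}\leq t\leq2c(\log n)^{1/\beta}.$ Hence $I_n\gtrsim(\log n)^{(2\alpha+1)/\beta},$ and Theorem~\ref{bounded} gives the upper bound.

For the lower bound let $T=(A\log n)^{1/\beta}$ and $r=k-\psi_T*k.$ If the constant $A$ is large enough, then $\|r\|_\infty\leq\int_{|t|>T}|\phi_Z|\leq n^{-1-1/s}.$ Moreover, $\int|x|^s|r(x)|dx\lesssim1,$ because $\psi_1$ is of Schwartz class. Splitting the integral at $|x|=n^{1/s}$ gives $\|r\|_1\lesssim1/n.$ Now \eqref{master} with $r_1=0$ and $r_2=r$ yields $1/R_n\lesssim T^{2\alpha+1}.$
\end{proof}

\appendix
\section*{Appendix A}

\begin{lem}\label{twopoint}
Let $Z$ have a density $k.$ Let $\psi=\gamma_\alpha*v$ with a real $v\in L^1\cap L^2,$ let $k-\psi*k=r_1+r_2,$ and let $L\geq1.$ Then \eqref{master} holds.
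\end{lem}

\begin{proof}
Let $J=\int r_1^2/(k+m_L*k),$ and let $B^2$ be the expression in braces in \eqref{master}. We may assume that it is finite. Put $\delta=\epsilon/B,$ where $\epsilon\leq1/8$ will depend on $\alpha$ and $K$ only. Fix $\lambda=\lambda(\alpha,K)\geq1$ so large that $m=m_{\lambda L}$ lies in $\Sigma(\alpha,K/4)$ for all $L\geq1.$ Note that $m\geq m_L/\lambda.$

Let $v_+$ and $v_-$ be the positive and negative parts of $v.$ Define $p_0=1/4,$ $p_1=1/4+\delta$ and
\begin{equation*}
(1-p_0)f_0=\delta\gamma_\alpha*v_++c_0m,\qquad(1-p_1)f_1=\delta\gamma_\alpha*v_-+c_1m,
\end{equation*}
where $c_0$ and $c_1$ make $f_0$ and $f_1$ integrate to one. Then $1/2\leq c_i\leq1-p_i,$ so both are probability densities. Since $\int\Lambda|\phi_{\gamma_\alpha*v_\pm}|^2\leq2\pi\|v\|_2^2,$ both lie in $\Sigma(\alpha,K)$ if $\epsilon$ is small.

The corresponding densities of $X$ satisfy $q_i\geq k/4+m*k/2.$ Both integrate to one, and therefore
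\begin{equation*}
q_1-q_0=\delta(s_1+s_2),\qquad s_i=r_i-\Big(\int r_i\Big)m*k.
\end{equation*}
By the Cauchy--Schwarz inequality $\|r_1\|_1^2\leq2J,$ whence $\int s_1^2/q_0\leq CJ.$ Also $\|s_2\|_1\leq2\|r_2\|_1.$ We separate the sets where $|s_2|\leq|s_1|$ and where $|s_2|>|s_1|,$ using $|q_1-q_0|\leq q_0+q_1$ on the second. This gives
\begin{equation*}
\int(\sqrt{q_1}-\sqrt{q_0})^2\leq\int\frac{(q_1-q_0)^2}{q_0+q_1}\leq4\delta^2\int\frac{s_1^2}{q_0}+2\delta\|s_2\|_1\leq\frac{C\epsilon}n.
\end{equation*}
For small $\epsilon$ the total variation distance between the two laws of the sample is thus at most $1/2.$ Le Cam's two-point bound \citep[Theorem~2.2]{tsyb} yields $R_n\geq\delta^2/16.$
\end{proof}

\begin{lem}\label{fourier}
Let $k=k_1+k_2$ with $k_1,k_2\geq0$ and $\|k_2\|_1\leq1/n.$ Let $L\geq1$ satisfy $\pr(|Z|\leq L)\geq1/2.$ For integer $j$ put
\begin{equation*}
\rho_j=\sup_{|Lt-j|\leq1}\big(|\phi_{k_1}(t)|+|\phi_{k_1}'(t)|/L\big),
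\end{equation*}
with $\rho_j=\infty$ if $\phi_{k_1}$ is not continuously differentiable on this interval. Then
\begin{equation*}
1/R_n\leq C(\alpha,K)\Big(1+\sum_j\min\{\Lambda(j/L),n\rho_j^2\}\Big).
\end{equation*}
\end{lem}

\begin{proof}
Assume that the sum is finite. Then $\mathcal J=\{j:n\rho_j^2>\Lambda(j/L)\}$ is a finite symmetric set. The functions $\theta_j(t)=(1-|Lt-j|)_+$ form a partition of unity, and at most two of them are nonzero at any point. Let $\phi_\psi=\sum_{j\in\mathcal J}\theta_j$ and $r_i=k_i-\psi*k_i,$ so that $\phi_{r_1}=\phi_{k_1}\sum_{j\notin\mathcal J}\theta_j.$ On the support of $\theta_j,$ which has length $2/L,$ both $\Lambda^{1/2}$ and its derivative are at most $C\Lambda(j/L)^{1/2}$ in absolute value. Hence \eqref{weight} gives
\begin{equation*}
\|\psi\|_*^2\leq C\sum_{j\in\mathcal J}\Lambda(j/L),\qquad\int\frac{r_1^2}{m_L}\leq C\sum_{j\notin\mathcal J}\rho_j^2.
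\end{equation*}
Also $n\|r_2\|_1\leq1+\|\psi\|_*.$ Apply \eqref{master} and \eqref{mask}.
\end{proof}

The next lemma is what removes all conditions on the zeros of $\phi_Z$ from Theorem~\ref{bounded}. Its first step is the classical subharmonicity argument of Plancherel and P\'olya, see Chapter~6 of \citet{boas}. We do not know a reference for the statement about level sets.

\begin{lem}\label{level}
Let $F\not\equiv0$ be entire, with $|F(z)|\leq e^{|\operatorname{Im}z|}$ and $F(x)\to0$ as $x\to\pm\infty.$ Put $F^*(x)=\sup_{|z-x|\leq3}|F(z)|.$ Let $a\geq1,$ $W(x)=(a^2+x^2)^\alpha$ and $W(E)=\int_EW.$ There is $C=C(\alpha)\geq1$ such that for all $\tau,\lambda>0,$
\begin{gather}
W(\{(F^*)^2>C\tau W\})\leq C\,W(\{|F|^2>\tau W\}),\label{weak}\\
\int\min\{W,\lambda(F^*)^2\}\leq C^2\int\min\{W,\lambda|F|^2\}.\label{strong}
\end{gather}
\end{lem}

\begin{proof}
Since $\min\{W,\lambda H\}=\lambda\int_0^{1/\lambda}W1_{[H>\tau W]}d\tau$ for $H\geq0,$ inequality \eqref{strong} follows from \eqref{weak}. In the proof of the latter all constants depend on $\alpha$ only.

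On the real line put $\ell=\frac12\log(\tau W)$ and $g=(\log|F|-\ell)_+.$ Let $E=\{g>0\}$ and $V=\max g.$ The function $g$ is continuous with compact support, and $|\ell'|\leq\alpha.$ The functions $e^{iz}F(z)$ and $e^{-iz}F(z)$ are bounded in the upper and the lower half-plane, respectively. So Poisson's inequality for bounded analytic functions gives
\begin{equation*}
\log|F(x+iy)|\leq|y|+(m_{|y|}*\log|F|)(x),\qquad y\neq0.
\end{equation*}
Moreover,
\begin{equation*}
(m_{|y|}*\ell)(x)=\tfrac12\log\tau+\alpha\log|x+i(a+|y|)|\leq\ell(x)+\alpha|y|.
\end{equation*}
Since $\log|F|\leq\ell+g$ on the real line, we conclude that
\begin{equation}\label{poisson}
\log|F(x+iy)|\leq\ell(x)+(1+\alpha)|y|+(m_{|y|}*g)(x).
\end{equation}

Let $\kappa(x)=\pi^{-1}\iint_{s^2+y^2<1}m_{|y|}(x+s)\,ds\,dy$ and $\kappa_r=r^{-1}\kappa(\cdot/r).$ Then $\kappa$ is an even probability density, bounded above and below by multiples of $m_1.$ As $\log|F|$ is subharmonic, averaging \eqref{poisson} over discs gives
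\begin{equation}\label{mean}
g\leq Cr+\kappa_r*g\quad(r\geq1),\qquad\log F^*\leq\ell+C+C\kappa*g.
\end{equation}
For the first bound we use the disc of radius $r$ around a real point $x.$ For the second we use the unit disc around a point $z$ with $|z-x|\leq3.$ This disc lies in the disc of radius four around $x,$ and $\kappa_4\leq C\kappa.$

The first bound implies $V\leq Cr+CV|E|/r,$ where $|E|$ is the Lebesgue measure of $E.$ Taking $r=1+2C|E|,$ we find constants $V_0\geq1$ and $C'$ such that $V\leq C'|E|$ whenever $V\geq V_0.$ If $V<V_0,$ the second bound in \eqref{mean} shows that the set on the left of \eqref{weak} is empty for a suitable $C.$ So assume that $V\geq V_0.$

Put $\widetilde\kappa=\kappa1_{[-V,V]}.$ The removed mass is at most $C/V,$ so $\kappa*g\leq\widetilde\kappa*g+C.$ Thus \eqref{mean} gives
\begin{equation}\label{trunc}
g-\widetilde\kappa*g\leq C,\qquad\log F^*\leq\ell+C+C\widetilde\kappa*g.
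\end{equation}
Let $\widetilde W(x)=(a^2+V^2+x^2)^\alpha.$ For $|y|\leq V$ we have $|\widetilde W''(x+y)|\leq CV^{-2}\widetilde W(x).$ The kernel $\widetilde\kappa$ is even, has mass at most one and has second moment at most $CV.$ Taylor's formula therefore gives $\widetilde\kappa*\widetilde W-\widetilde W\leq C\widetilde W/V.$ Since $0\leq g\leq V1_E,$ Fubini's theorem and \eqref{trunc} yield
\begin{equation*}
\int_{E^c}\widetilde W\,(\widetilde\kappa*g)=\int_Eg\,(\widetilde\kappa*\widetilde W-\widetilde W)+\int_E\widetilde W\,(g-\widetilde\kappa*g)\leq C\,\widetilde W(E).
\end{equation*}
By Markov's inequality the set $\{\widetilde\kappa*g>1\}$ has $\widetilde W$-measure at most $C\widetilde W(E).$ By \eqref{trunc}, for a suitable constant it contains the set on the left of \eqref{weak}. Finally, $W\leq\widetilde W$ and
\begin{equation*}
\widetilde W(E)\leq C\big(W(E)+V^{2\alpha}|E|\big)\leq C\,W(E),
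\end{equation*}
because $V\leq C'|E|$ and $|E|^{2\alpha+1}\leq C\int_E|x|^{2\alpha}dx.$
\end{proof}

\begin{lem}\label{envelope}
Let Condition~\ref{os} hold with $\beta<1.$ Assume also that Condition~\ref{fanc} holds, or that $Z$ has a piecewise monotone density. Then $Z$ has a density $k$ such that, with $\underline k(x)=\inf_{|y|<h}k(x+y),$
\begin{equation*}
\int(k-\underline k)\lesssim h^\beta,\qquad0<h\leq1/t_0.
\end{equation*}
\end{lem}

\begin{proof}
The function $\underline k$ is upper semicontinuous, hence measurable. By the last assertion of Theorem~\ref{upper}, every interval of length $h$ has error probability at most $2hN(1/h)\lesssim h^\beta.$

Let $k$ be piecewise monotone. The $h$-neighbourhoods of the cut points contribute $O(h^\beta)$ to the integral. If $k$ is nonincreasing on $(x_1,x_2),$ then $\underline k(x)\geq k(x+h)$ on $(x_1+h,x_2-h).$ The integral of $k-\underline k$ over the latter interval is therefore at most $\int_{x_1+h}^{x_1+2h}k\lesssim h^\beta.$ Nondecreasing pieces are treated in the same way.

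Now let Condition~\ref{fanc} hold, and put $S_i=2^it_0.$ Define $g_0$ and $g_i,$ $i\geq1,$ by
\begin{equation*}
\phi_{g_0}(t)=\phi_Z(t)\chi(t/S_0),\qquad\phi_{g_i}(t)=\phi_Z(t)\{\chi(t/S_i)-\chi(t/S_{i-1})\}.
\end{equation*}
The function $g_0$ is the convolution of $\psi_{t_0}$ with the error law, so $g_0$ and $g_0'$ are integrable. For $i\geq1,$ Condition~\ref{fanc} and \eqref{weight} with $L=1/S_i$ give
\begin{equation*}
\|g_i\|_1+\|xg_i\|_\infty\lesssim S_i^{-\beta},\qquad\|g_i'\|_1\lesssim S_i^{1-\beta},\qquad\|xg_i\|_2^2\lesssim S_i^{-1-2\beta}.
\end{equation*}
Hence $k=\sum_ig_i$ converges in $L^1,$ and locally uniformly away from zero, to a density of $Z.$ We set $k(0)=0.$ The region $|x|\leq2h$ contributes $O(h^\beta)$ to the integral. For $|x|>2h,$
\begin{equation*}
k(x)-\underline k(x)\leq\sum_{S_i\leq1/h}\int_{x-h}^{x+h}|g_i'|+2\sum_{S_i>1/h}\sup_{|y|<h}|g_i(x+y)|.
\end{equation*}
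The integral of the first sum is at most a multiple of $h\sum_{S_i\leq1/h}S_i^{1-\beta}\lesssim h^\beta.$ For the second sum put $s_{ij}=\sup_{x\in\Delta_j}|xg_i(x)|.$ By the Cauchy--Schwarz inequality and \eqref{sample} applied to $xg_i,$
\begin{equation*}
\int_{|x|>2h}\sup_{|y|<h}|g_i(x+y)|dx\lesssim\sum_j\frac{s_{ij}}{1+|j|}\lesssim\big(S_i\|xg_i\|_2^2\big)^{1/2}\lesssim S_i^{-\beta}.
\end{equation*}
Summing over $S_i>1/h$ gives $O(h^\beta).$
\end{proof}

\end{document}
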